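\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{col}{Corollary}[section]
\newtheorem{df}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Htwo}{\mathbb{H}^{2}}
\newcommand{\Stwo}{\mathbb{S}^{2}}
\newcommand{\Ltwo}{\mathbb{L}^{2}}

\begin{document}

\title{\textbf{Backward stochastic differential equations with time
delayed generators -- a short proof of existence and uniqueness}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider backward stochastic differential equations whose
generator is a Lipschitz function of the past of the solution. Delong
and Imkeller proved that such an equation is uniquely solvable when the
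time horizon $T$ or the Lipschitz constant $K$ is small enough. We give
a short proof of their theorem. The unknown is the process of values
taken by the generator, and one application of Pythagoras' theorem
shows that it is the fixed point of a contraction of a Hilbert space.
Neither It\^o's formula nor weighted norms are needed, and no maximal
inequality enters the contraction estimate. The proof works whenever
$KT(1+T)<1$, which is weaker than the original condition. Two examples
show that this bound on $K$ is optimal up to a factor $2$, and
asymptotically optimal for both short and long horizons.

\medskip
\noindent\textbf{Keywords:} backward stochastic differential equation,
time delayed generator, martingale representation, contraction,
non-uniqueness.
\end{abstract}

\section{Introduction}

The theory of nonlinear backward stochastic differential equations
(BSDE) goes back to Pardoux and Peng \cite{PP}; see also \cite{EPQ}.
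Delong and Imkeller \cite{DI} studied the equation
$$Y(t)=\xi+\int_{t}^{T}f(s,Y_{s},Z_{s})\,ds-\int_{t}^{T}Z(s)\,dW(s),
\quad t\in[0,T],$$
in which $Y_s$ and $Z_s$ are the past trajectories of the solution at
time $s$. Their main result, Theorem 2.1 in \cite{DI}, gives a unique
solution if $T$ or the Lipschitz constant $K$ of $f$ is small enough.
They also showed that some restriction of this kind is necessary.

The proof in \cite{DI} is a Picard iteration for the pair $(Y,Z)$ in a
product of two exponentially weighted spaces. It rests on two a priori
estimates, one for $Z$ from It\^o's formula and one for $Y$ from Doob's
inequality. Extensions to $L^p$ are given in \cite{RRZ} and, without
weights, in \cite{ROA}. The most economical proof known to us is that
of Luo and Tangpi \cite{LT}, written for generators which depend on
weighted averages of the past. They estimate $Z$ by the It\^o isometry
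instead of It\^o's formula, but keep the product space and the separate
maximal estimate for $Y$. Cheridito and Nam \cite{CN} recover the
theorem from a fixed point problem for a random variable, in which each
evaluation of the map requires solving a forward equation by a second
fixed point argument.

Our aim is a proof with one unknown, one norm and one a priori
estimate. The unknown is the process $g(t)=f(t,Y_t,Z_t)$, and the norm
is that of $L^2(\PP\otimes dt)$. To control $g$ in this norm one needs
only the second moments of $Y$ at fixed times and the $L^2$-norm of
$Z$. A single orthogonality relation provides both. The pathwise
supremum of $Y$ thus drops out of the contraction estimate, no limit is
taken in the space of value processes, and there is no parameter to
tune. From stochastic analysis we use only what is already used to
solve the equation with $f=0$.

The ingredients have precedents. The idea of iterating on one process
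instead of the pair is taken from Liang, Lyons and Qian \cite{LLQ}.
They use the finite variation part $\int_0^{\cdot}g(s)\,ds$ and estimate
it in a supremum norm by Doob's inequality; our unknown is its
derivative. The orthogonality relation is elementary, and its case
$t=0$ is the estimate for $Z$ in Lemma 2.3 of \cite{LT}. The solution
of the equation with a given $g$ is the classical one from \cite{PP}.
The simplification comes from measuring the Picard iterates through $g$
in $L^2(\PP\otimes dt)$, which makes the other estimates unnecessary.

Section 2 contains the complete proof. Section 3, which is not needed
for it, shows that the resulting condition $KT(1+T)<1$ leaves little
room for improvement.

\section{Existence and uniqueness}

Fix $T\in(0,\infty)$. Let $W$ be a Brownian motion on a complete
probability space $(\Omega,\mathcal{F},\PP)$, and let
$(\mathcal{F}_t)_{0\le t\le T}$ be its augmented natural filtration.

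\begin{df}
We use the following spaces of real valued objects.
\begin{enumerate}
\item $L^{\infty}_{-T}$ and $L^{2}_{-T}$ consist of the measurable
functions on $[-T,0]$ which are bounded and square integrable,
respectively.
\item $\Ltwo$ consists of the square integrable
$\mathcal{F}_T$-measurable random variables.
\item $\Stwo$ consists of the adapted, product measurable processes $Y$
with $\E[\sup_{0\le t\le T}|Y(t)|^2]<\infty$.
\item $\Htwo$ is the Hilbert space of predictable processes $Z$,
identified when they agree $\PP\otimes dt$-a.e., with
$$\|Z\|^2:=\E\Big[\int_0^T|Z(t)|^2dt\Big]<\infty.$$
\end{enumerate}
\end{df}

Besides Banach's fixed point theorem we rely on two textbook facts, see
Sections 1.3, 3.2 and 3.4 in \cite{KS}.
\begin{description}
\item[(F1)] For $Z\in\Htwo$ the process $\int_0^{\cdot}Z\,dW$ is a
continuous martingale in $\Stwo$, and
$\E[|\int_t^TZ\,dW|^2]=\E[\int_t^T|Z(s)|^2ds]$ for $0\le t\le T$.
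\item[(F2)] Every $\eta\in\Ltwo$ can be written as
$\eta=\E[\eta]+\int_0^TZ\,dW$ with $Z\in\Htwo$.
\end{description}

A pair $(Y,Z)\in\Stwo\times\Htwo$ is extended to negative times by
$Y(t)=Y(0)$ and $Z(t)=0$. Its past at time $t$ is given by
$Y_t=(Y(t+u))_{-T\le u\le0}$ and $Z_t=(Z(t+u))_{-T\le u\le0}$. The pair
is called a solution if, $\PP$-a.s.,
\begin{equation}\label{bsde}
Y(t)=\xi+\int_{t}^{T}f(s,Y_{s},Z_{s})\,ds-\int_{t}^{T}Z(s)\,dW(s),
\quad 0\le t\le T.
\end{equation}
The assumptions are those of \cite{DI}:
\begin{description}
\item[(A1)] $\xi\in\Ltwo$;
\item[(A2)]
$f:\Omega\times[0,T]\times L^{\infty}_{-T}\times L^{2}_{-T}\to\R$ is
product measurable and adapted, and there are a constant $K$ and a
probability measure $\alpha$ on $[-T,0]$ such that, for
$\PP\otimes dt$-a.e.\ $(\omega,t)$ and all $y,\tilde y,z,\tilde z$,
$$|f(t,y,z)-f(t,\tilde y,\tilde z)|^2\le K\int_{-T}^0
\big(|y(u)-\tilde y(u)|^2+|z(u)-\tilde z(u)|^2\big)\,\alpha(du);$$
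\item[(A3)] $\E[\int_0^T|f(t,0,0)|^2dt]<\infty$.
\end{description}
The further convention (A4) of \cite{DI}, that $f$ vanishes at negative
times, plays no role below. As in \cite{DI}, the measurability in
\textbf{(A2)} is understood to make
$$F(Y,Z)(t):=f(t,Y_t,Z_t),\quad 0\le t\le T,$$
a measurable adapted process. Such a process is $\PP\otimes dt$-a.e.\
equal to a predictable one, with which we identify it.

Take two pairs in $\Stwo\times\Htwo$ and write $\Delta Y=Y-\tilde Y$,
$\Delta Z=Z-\tilde Z$. By \textbf{(A2)} and Tonelli's theorem,
\begin{align}
\|F(Y,Z)-F(\tilde Y,\tilde Z)\|^2
&\le K\int_{-T}^0\int_u^{T+u}
\E\big[|\Delta Y(s)|^2+|\Delta Z(s)|^2\big]\,ds\,\alpha(du)\nonumber\\
&\le K\Big(T\sup_{0\le t\le T}\E\big[|\Delta Y(t)|^2\big]
+\|\Delta Z\|^2\Big),\label{lip}
\end{align}
since $\Delta Y(s)=\Delta Y(0)$ and $\Delta Z(s)=0$ for $s<0$. In
particular, $F(Y,Z)$ does not depend on the chosen versions of $Y$ and
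$Z$. The choice $(\tilde Y,\tilde Z)=(0,0)$ and \textbf{(A3)} show that
$F$ maps $\Stwo\times\Htwo$ into $\Htwo$.

The only a priori estimate concerns the equation in which the generator
is replaced by a given process.

\begin{lem}\label{linear}
Let $\xi\in\Ltwo$. For every $g\in\Htwo$ the equation
\begin{equation}\label{frozen}
Y(t)=\xi+\int_t^Tg(s)\,ds-\int_t^TZ(s)\,dW(s),\quad 0\le t\le T,
\end{equation}
has a unique solution $(Y^g,Z^g)\in\Stwo\times\Htwo$. For
$g,\tilde g\in\Htwo$,
\begin{equation}\label{apriori}
\sup_{0\le t\le T}\E\big[|Y^g(t)-Y^{\tilde g}(t)|^2\big]
\le T\|g-\tilde g\|^2,\qquad
\|Z^g-Z^{\tilde g}\|^2\le T\|g-\tilde g\|^2.
\end{equation}
\end{lem}

\begin{proof}
Let $Z$ be given by \textbf{(F2)} for $\eta=\xi+\int_0^Tg(s)\,ds$, and
put
$$Y(t)=\E[\eta]-\int_0^tg(s)\,ds+\int_0^tZ(s)\,dW(s).$$
Then $Y\in\Stwo$ by \textbf{(F1)}, and $Y(T)=\xi$, so \eqref{frozen}
holds.

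Now take any solutions in $\Stwo\times\Htwo$ for $g$ and $\tilde g$.
Their difference satisfies
$$\Delta Y(t)+\int_t^T\Delta Z(s)\,dW(s)
=\int_t^T\big(g(s)-\tilde g(s)\big)\,ds.$$
The two terms on the left are orthogonal in $\Ltwo$, because the first
is $\mathcal{F}_t$-measurable and the second is a martingale increment
after $t$. Pythagoras' theorem and \textbf{(F1)} on the left, and the
Cauchy--Schwarz inequality on the right, give
$$\E\big[|\Delta Y(t)|^2\big]+\E\Big[\int_t^T|\Delta Z(s)|^2ds\Big]
\le T\|g-\tilde g\|^2,\quad 0\le t\le T.$$
This contains both bounds in \eqref{apriori}. For $g=\tilde g$ it gives
uniqueness, as \eqref{frozen} forces $Y$ to be continuous.
\end{proof}

We can now prove the theorem of Delong and Imkeller.

\begin{thm}\label{main}
Let \textbf{(A1)}--\textbf{(A3)} hold, and suppose that
\begin{equation}\label{small}
KT(1+T)<1.
\end{equation}
Then \eqref{bsde} has exactly one solution $(Y,Z)\in\Stwo\times\Htwo$.
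In particular, this is true for any $K$ if $T$ is small enough, and for
any $T$ if $K$ is small enough.
\end{thm}

\begin{proof}
Define $\Phi:\Htwo\to\Htwo$ by $\Phi(g)=F(Y^g,Z^g)$. Inserting
\eqref{apriori} into \eqref{lip} yields
$$\|\Phi(g)-\Phi(\tilde g)\|^2\le K(T^2+T)\,\|g-\tilde g\|^2.$$
By \eqref{small}, $\Phi$ has a unique fixed point $g^*$. For $g=g^*$,
equation \eqref{frozen} says that $(Y^{g^*},Z^{g^*})$ solves
\eqref{bsde}.

Conversely, any solution $(Y,Z)$ of \eqref{bsde} solves \eqref{frozen}
with $g=F(Y,Z)\in\Htwo$. Hence $(Y,Z)=(Y^g,Z^g)$, so that $g=\Phi(g)$
and $g=g^*$.
\end{proof}

Theorem \ref{main} also contains the quantitative form of the result in
\cite{DI}. The proof given there requires, for some $\beta>0$,
$$\delta:=\Big(8T+\frac1\beta\Big)K\max\{1,T\}
\int_{-T}^0e^{-\beta u}\alpha(du)<1.$$
The integral is at least $1$ and $2\max\{1,T\}\ge1+T$, so
$\delta\ge4KT(1+T)$. Thus $\delta<1$ implies \eqref{small}, whatever
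$\beta$ and $\alpha$ are.

\section{Non-uniqueness beyond the smallness condition}

Condition \eqref{small} reads $KT^2+KT<1$, where the first term comes
from the dependence of $f$ on $Y$ and the second from its dependence on
$Z$. We show that neither coefficient can be lowered. In both examples
$\xi=0$ and $f(t,0,0)=0$, so that $(0,0)$ is a solution.

\medskip
\noindent\textbf{Example 1}\\
This is a case of the first example in \cite{DI}. The generator
$f(t,y,z)=y(-T)/T$ satisfies \textbf{(A2)} with $KT^2=1$ and the Dirac
measure at $-T$. Since $f(t,Y_t,Z_t)=Y(0)/T$, the pair $Y(t)=a(T-t)$,
$Z=0$ solves \eqref{bsde} for every $a\in\R$.

\medskip
\noindent\textbf{Example 2}\\
Let $KT>1$. We construct a generator which does not depend on $y$ and
for which uniqueness fails. Choose $c>1$ and $r\in(0,T)$ with
$c^2T/(T-r)^2\le K$. For $0\le t<r$ put
$$M(t)=\int_0^t\frac{dW(s)}{\sqrt{r-s}},\qquad
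A(t)=\int_0^t\frac{ds}{r-s}=\log\frac{r}{r-t},$$
set $A(r)=\infty$, and define the stopping time
$$\tau=\inf\big\{t\in[r/2,r):M(t)^2\le c^2A(t)\big\}\wedge r.$$

We first check that $\E[A(\tau)]<\infty$. The argument, like the
critical role of $c=1$, is classical for square root boundaries;
compare \cite{BF} and \cite{Sh}. For $t\in[r/2,r)$ we have
$$M(\tau\wedge t)^2\ge c^2\big(A(\tau\wedge t)-\log2\big).$$
Indeed, on $\{\tau=r/2\}$ the right side vanishes, and on
$\{\tau>r/2\}$ continuity gives
$M(\tau\wedge t)^2\ge c^2A(\tau\wedge t)$. By the It\^o isometry the
left side has expectation $\E[A(\tau\wedge t)]<\infty$. Therefore
$$\E[A(\tau\wedge t)]\le\frac{c^2\log2}{c^2-1},$$
and the claim follows by letting $t\uparrow r$.

Consequently $\tau<r$ a.s., and the nonzero process $Z$ which equals
$(r-t)^{-1/2}$ for $t\le\tau$ and $0$ afterwards belongs to $\Htwo$.
The random variable $\theta=M(\tau)/\sqrt{A(\tau)}$ is
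$\mathcal{F}_r$-measurable and $|\theta|\le c$. Define
$$f(t,y,z)=\frac{\theta}{T-r}\,\mathbf{1}_{(r,T]}(t)
\Big(\int_{-T}^0|z(u)|^2du\Big)^{1/2}.$$
By the triangle inequality in $L^2_{-T}$, this generator satisfies
\textbf{(A2)} with the uniform distribution $\alpha$ and the constant
$c^2T/(T-r)^2\le K$. For $t\in(r,T]$ we have
$\int_{-T}^0|Z(t+u)|^2du=A(\tau)$, so along $Z$ the generator equals
$\mathbf{1}_{(r,T]}(t)M(\tau)/(T-r)$. The process
$$Y(t)=M(\tau\wedge t)-\frac{(t-r)^+}{T-r}\,M(\tau),\quad 0\le t\le T,$$
belongs to $\Stwo$ and satisfies
$dY(t)=-f(t,Y_t,Z_t)\,dt+Z(t)\,dW(t)$ and $Y(T)=0$. Hence $(Y,Z)$ is a
second solution of \eqref{bsde}.

\begin{col}
Let $K^*(T)$ be the supremum of all $K$ such that \eqref{bsde} is
uniquely solvable for all $\xi$, $f$ and $\alpha$ satisfying
\textbf{(A1)}--\textbf{(A3)} with the constant $K$. Then
$$\frac{1}{T(1+T)}\le K^*(T)\le\frac{1}{T\max\{1,T\}}.$$
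The ratio of the upper to the lower bound is at most $2$, and it tends
to $1$ as $T\to0$ and as $T\to\infty$.
\end{col}

\begin{proof}
The lower bound is Theorem \ref{main}. Since \textbf{(A2)} remains true
when $K$ is increased, Example 1 gives $K^*(T)\le1/T^2$ and Example 2
gives $K^*(T)\le1/T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF}
Blackwell, D., Freedman, D. (1964) A remark on the coin tossing game.
Ann. Math. Statist. \textbf{35}, 1345--1347.

\bibitem{CN}
Cheridito, P., Nam, K. (2017) BSE's, BSDE's and fixed-point problems.
Ann. Probab. \textbf{45}, 3795--3828.

\bibitem{DI}
Delong, {\L}., Imkeller, P. (2010) Backward stochastic differential
equations with time delayed generators -- results and counterexamples.
Ann. Appl. Probab. \textbf{20}, 1512--1536.

\bibitem{RRZ}
dos Reis, G., R\'eveillac, A., Zhang, J. (2011) FBSDEs with time
delayed generators: $L^p$-solutions, differentiability, representation
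formulas and path regularity. Stochastic Process. Appl. \textbf{121},
2114--2150.

\bibitem{EPQ}
El Karoui, N., Peng, S., Quenez, M.C. (1997) Backward stochastic
differential equations in finance. Math. Finance \textbf{7}, 1--71.

\bibitem{KS}
Karatzas, I., Shreve, S. (1988) \emph{Brownian Motion and Stochastic
Calculus}. Springer-Verlag.

\bibitem{LLQ}
Liang, G., Lyons, T., Qian, Z. (2011) Backward stochastic dynamics on a
filtered probability space. Ann. Probab. \textbf{39}, 1422--1448.

\bibitem{LT}
Luo, P., Tangpi, L. (2015) BSDEs on finite and infinite horizon with
time-delayed generators. arXiv:1509.01991.

\bibitem{PP}
Pardoux, E., Peng, S. (1990) Adapted solution of a backward stochastic
differential equation. Systems Control Lett. \textbf{14}, 55--61.

\bibitem{ROA}
Ren, Y., Owo, J.M., Aman, A. (2021) $L^p$-solutions of backward
stochastic differential equations with time-delayed generators.
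arXiv:2110.00754.

\bibitem{Sh}
Shepp, L.A. (1967) A first passage problem for the Wiener process.
Ann. Math. Statist. \textbf{38}, 1912--1914.

\end{thebibliography}

\end{document}
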